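\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\PP{\mathbb P}\def\bS{\mathbf S}
\def\cP{\mathcal P}\def\cW{\mathcal W}\def\cF{\mathcal F}\def\cJ{\mathcal J}\def\cN{\mathcal N}
\def\1{\mathbf 1}\def\e{\varepsilon}\def\Id{\mathrm{Id}}\def\dd{\mathsf d}
\def\la{\langle}\def\ra{\rangle}\def\av{\frac1N\sum_k}

\title{\bf From finite population to mean field optimal stopping:\\ the sharp continuity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the moduli of continuity $\omega_b,\omega_\sigma$ of the drift and the volatility for which finite population optimal stopping converges to its mean field counterpart. For elliptic dynamics interacting through the law of the survivors, the necessary and sufficient condition is
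$\liminf_{r\to0}\big(r^{-1/3}\omega_b(r)+r^{-2/3}\omega_\sigma(r)\big)=0$.
In this range the McKean--Vlasov equation may have many solutions, and the planner holds the population near an unstable one by stopping a small proportion of the particles. For general interactions and possibly degenerate noise, the necessary and sufficient condition is
$\int_{0+}r\,dr/(r\omega_b(r)+\omega_\sigma(r)^2)=\infty$.
This contains the convergence theorem of Talbi, Touzi \& Zhang. In both cases we also obtain the convergence of nearly optimal strategies.
\end{abstract}

\noindent{\bf MSC2020.} 60G40, 49N80, 60K35, 60H10.

\smallskip
\noindent{\bf Keywords.} Mean field optimal stopping, H\"older coefficients, conditional interaction, propagation of chaos.

\section{Introduction}

This paper takes up the limit theorem of Talbi, Touzi \& Zhang \cite{TTZ3}. A planner chooses a stopping time for each of $N$ interacting diffusions, and the theorem states that the value $V^N$ converges to the value $V$ of the mean field problem of \cite{TTZ1,TTZ2}. The coefficients there are Lipschitz under $\cW_1$, and the volatility has additional derivatives. We identify exactly how much continuity in the measure variable this conclusion requires.

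For mean field control, the limit theory is developed by Lacker \cite{La} and Djete, Possama\"i \& Tan \cite{DPT}; for rates, see Cecchin, Daudin, Jackson \& Martini \cite{CDJM} and Munoz \cite{Mu}. For stopping, the closest work is He \cite{He}, who removes the differentiability assumptions of \cite{TTZ3} and allows path dependence and common noise. Cardaliaguet, Jackson \& Souganidis \cite{CJS} combine drift control with the removal of particles, and Bayraktar, Ekren \& He \cite{BEH} add a constraint on the surviving mass. In these works on stopping, the dynamics are Lipschitz in the measure or do not depend on it. A stopping rule then determines a unique McKean--Vlasov flow, which the players reproduce by applying the rule independently.

Our first result concerns a regime where this mechanism is unavailable. Let the noise be elliptic, and let the coefficients depend on the population through the conditional law $\mathcal L(X_s\,|\,\tau>s)$. This is the interaction of Campi \& Fischer \cite{CF}; see Jettkant \cite{Je} and Carmona \& Daudin \cite{CD} for related control problems. We prove that the critical H\"older exponents under $\cW_1$ are
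\[
1/3\ \text{ for the drift},\qquad 2/3\ \text{ for the volatility},
\]
and we settle the endpoint: the moduli $o(r^{1/3})$ and $o(r^{2/3})$ suffice, while $\e r^{1/3}$ or $\e r^{2/3}$ does not, however small $\e>0$ is.

The exponents can be guessed as follows. A drift error $\eta$, acting for a time $h$, moves a law by $r=\eta h$ in $\cW_1$ and by $\eta\sqrt h$ in total variation. Correcting it every $h$ units of time requires stopping a proportion $\eta/\sqrt h=(\eta^3/r)^{1/2}$ of the population. This is small when $\eta\ll r^{1/3}$. For a volatility error $\delta$, the corresponding quantities are $r=\delta\sqrt h$ and $\delta/h=\delta^3/r^2$.

In the proof, each player is followed by a shadow particle, which is attracted to it by a small drift. This is a generalized coupling in the sense of Hairer, Mattingly \& Scheutzow \cite{HMS} and Kulik \& Scheutzow \cite{KS}. We then undo the added drift by a continuous time form of rejection sampling. The main estimate shows that the bias left among the survivors has order $\eta h$ rather than $\eta$.

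We complete the picture with three further results.

$\bullet$ For general interactions, the exact condition is of Osgood type. Its sufficiency, which contains \cite[Theorem 4.1]{TTZ3}, follows by combining the coupling of Sznitman \cite{Sz} with the classical uniqueness argument, see Watanabe \& Yamada \cite{WY}.

$\bullet$ The two regimes cannot be merged. Once a Lipschitz dependence on the surviving mass is added, no H\"older exponent below $1$ in the conditional law is sufficient.

$\bullet$ In both regimes, the mean field optimizers are exactly the limits of nearly optimal $N$-player strategies.

\noindent We do not study rates, and we do not claim that the H\"older exponents assumed in the state variable are optimal.

Sections \ref{sMF} and \ref{sN} describe the two problems, and Section \ref{sMain} states the results. Section \ref{sVal} reduces convergence to an approximation theorem, which is proved in Section \ref{sApp}. The counterexamples are in Section \ref{sSharp}, and two standard lemmas are proved in the Appendix.

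\medskip
\noindent{\bf Notations.} $\cP_2(E)$ is the space of probability measures on $E$ with a finite second moment, and $\cW_1,\cW_2$ are the Wasserstein distances; $\cP_2(E)$ carries the topology of $\cW_2$. Matrices have the Frobenius norm, and $|X|_*:=\sup_s|X_s|$. Let $\bS:=\R^d\times\{0,1\}$, and let $\cP^N(\bS)$ be the set of empirical measures of $N$ points. For $m\in\cP_2(\bS)$,
\[
\|m\|_2^2:=\int|x|^2dm,\qquad p(m):=m(\R^d\times\{1\}),\qquad \hat m:=m(\cdot,1)/p(m)\quad\text{if }p(m)>0.
\]
A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. In particular $\omega(r)/r$ is nonincreasing. We write $o_P(1)$ for a term tending to $0$ in probability as $N\to\infty$.

\section{The mean field optimal stopping problem}\label{sMF}

Fix $T>0$ and $d\ge1$. Let $\Omega:=C([0,T];\R^d)\times\{0,1\}\times[0,T]$, with canonical element $Y=(X,i,\tau)$ and survival process $I_s:=i\1_{s<\tau}$. For $\mu\in\cP_2(\Omega)$, let $\mu_s$ be the law of $(X_s,I_s)$.

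Consider a probability space with a filtration $(\cF_s)_{s\ge t}$ satisfying the usual conditions. An $\Omega$-valued random variable is a \emph{stopped path from $t$} if $X$ is adapted and constant on $[0,t]$, $i$ is $\cF_t$-measurable, and $\tau\ge t$ is a stopping time equal to $t$ on $\{i=0\}$. The dynamics are
\begin{equation}\label{dyn}
dX_s=I_s\big[b(s,X_s,\mu_s)\,ds+\sigma(s,X_s,\mu_s)\,dW_s\big],\qquad t\le s\le T,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $\sigma$ is symmetric and nonnegative. Let $\cP(t,m)$ be the set of laws $\PP\in\cP_2(\Omega)$ of stopped paths from $t$ such that $(X_t,i)\sim m$ and \eqref{dyn} holds with $\mu=\PP$. With $F(s,m):=\int f(s,x,m)\,m(dx,1)$, set
\[
V(t,m):=\sup_{\PP\in\cP(t,m)}J(t,\PP),\qquad J(t,\mu):=\int_t^TF(s,\mu_s)\,ds+g(\mu\circ X_T^{-1}).
\]
This is the problem of \cite{TTZ3}, with $I$ encoded by its initial value and its jump time. The next assumption is always in force.

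\begin{assum}\label{A0}
For some $L\ge1$:

\noindent{\rm(i)} $b,\sigma$ are Borel, continuous in $(x,m)$ on $\{p(m)>0\}$, and $|b|+|\sigma|\le L(1+|x|+\|m\|_2)$;

\noindent{\rm(ii)} $F$ and $g$ are continuous, and bounded in absolute value by $L(1+\|m\|_2^2)$.
\end{assum}

Given moduli $\omega_b,\omega_\sigma$, we consider two classes of dynamics. In both, the rewards may depend on the stopped particles as well as on the survivors.

\begin{assum}[Conditional interaction]\label{AC}
We have $\sigma\ge L^{-1}\Id$. For some $\alpha>1/3$, whenever $|x-x'|\le1$ and $p(m),p(m')>0$,
\begin{align*}
|b(s,x,m)-b(s,x',m')|&\le L|x-x'|^{\alpha}+\omega_b\big(\cW_1(\hat m,\hat m')\big),\\
|\sigma(s,x,m)-\sigma(s,x',m')|&\le L|x-x'|^{2\alpha}+\omega_\sigma\big(\cW_1(\hat m,\hat m')\big).
\end{align*}
\end{assum}

\begin{assum}[General interaction]\label{AG}
For $\varphi=b,\sigma$ and all arguments,
\[
|\varphi(s,x,m)-\varphi(s,x',m')|\le\omega_\varphi\big(|x-x'|+\cW_2(m,m')\big).
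\]
\end{assum}

\section{The $N$-player optimal stopping problem}\label{sN}

Since strong solutions need not exist, we use the weak formulation. An \emph{$N$-player system} from $(t,m_N)\in[0,T]\times\cP^N(\bS)$ consists of a filtered space, an $Nd$-dimensional Brownian motion $(W^k)_{k\le N}$, and stopped paths $Y^k=(X^k,i_k,\tau_k)$ from $t$. We require that $\av\delta_{(X^k_t,i_k)}=m_N$, and that each $(Y^k,W^k)$ solves \eqref{dyn} with $\mu=\mu^N:=\av\delta_{Y^k}$. The value is
\[
V^N(t,m_N):=\sup\E\big[J(t,\mu^N)\big],
\]
the supremum running over all such systems.

A system is \emph{open loop} if its initial states are deterministic and it is adapted to the augmented filtration of the $W^k$. The corresponding value $V^N_\circ\le V^N$ is the one used in \cite{TTZ3}.

The following lemma is proved in the Appendix by the compactness method of \cite{La,TTZ3}.

\begin{lem}\label{compact}
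Let $(t_N,m_N)\to(t,m)$, and take any $N$-player systems from $(t_N,m_N)$.

\noindent{\rm(i)} We have $\lim_{R\to\infty}\sup_N\E\la\mu^N,|X|_*^2\1_{|X|_*>R}\ra=0$ and
$\E\la\mu^N,\sup_{v\in[s,s']}|X_v-X_s|^2\ra\le C(s'-s)$.

\noindent{\rm(ii)} The laws of $\mu^N$ are tight on $\cP_2(\Omega)$, and their limit points are concentrated on $\cP(t,m)$.
\end{lem}

\section{Main results}\label{sMain}

We say that $(b,\sigma)$ has the \emph{convergence property} if, for all rewards as in Assumption \ref{A0},
\begin{equation}\label{conv}
V^N(t_N,m_N)\longrightarrow V(t,m)\qquad\text{whenever } m_N\in\cP^N(\bS)\text{ and }(t_N,m_N)\to(t,m).
\end{equation}
All statements below hold for every $d\ge1$ and $T>0$.

\begin{thm}\label{TC}
Let $\omega_b,\omega_\sigma$ be moduli. All pairs $(b,\sigma)$ satisfying Assumption \ref{AC} have the convergence property if and only if
\begin{equation}\label{H}
\liminf_{r\downarrow0}\Big(\frac{\omega_b(r)}{r^{1/3}}+\frac{\omega_\sigma(r)}{r^{2/3}}\Big)=0.
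\end{equation}
If \eqref{H} fails, there are bounded data satisfying Assumption \ref{AC} and a law $m$ such that $\limsup_NV^N(0,m_N)<V(0,m)$ for every sequence $m_N\to m$.
\end{thm}

\begin{thm}\label{TG}
Let $\omega_b,\omega_\sigma$ be moduli. All pairs $(b,\sigma)$ satisfying Assumption \ref{AG} have the convergence property if and only if
\begin{equation}\label{O}
\int_0^1\frac{r\,dr}{\varpi(r)}=\infty,\qquad\text{where }\ \varpi(r):=r\omega_b(r)+\omega_\sigma(r)^2.
\end{equation}
Under \eqref{O}, the convergence \eqref{conv} also holds for $V^N_\circ$. If $\int_0^1dr/\omega_b(r)<\infty$, there is a counterexample with $\sigma=\Id$.
\end{thm}

The hypotheses of \cite[Theorem 4.1]{TTZ3} imply Assumptions \ref{A0} and \ref{AG} with linear moduli. Condition \eqref{O} also allows $\omega_b(r)=r\log(1/r)$ and $\omega_\sigma(r)=r\sqrt{\log(1/r)}$ near $0$. The next result shows that the structure imposed in Assumption \ref{AC} is needed.

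\begin{prop}\label{mix}
For every $\beta\in(1/3,1)$ there is a bounded drift $b(x,p(m),\hat m)$, Lipschitz in its first two arguments and $\beta$-H\"older in the third under $\cW_1$, such that $(b,\Id)$ does not have the convergence property.
\end{prop}

We now turn to the strategies. We call Assumption \ref{AC} with \eqref{H} the \emph{conditional case}, and Assumption \ref{AG} with \eqref{O} the \emph{general case}.

\begin{thm}\label{TOpt}
In either case, let $(t_N,m_N)\to(t,m)$, and consider systems from $(t_N,m_N)$.

\noindent{\rm(i)} For $o(1)$-optimal systems, the laws of $\mu^N$ are tight, and their limit points are concentrated on the optimizers of $V(t,m)$.

\noindent{\rm(ii)} For each optimizer $\PP^*$ there are $o(1)$-optimal systems with $\E\,\cW_2^2(\mu^N,\PP^*)\to0$.

\noindent{\rm(iii)} If $\PP^*$ is the only optimizer, this convergence holds for all $o(1)$-optimal systems.
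\end{thm}

All the positive statements rest on the following approximation theorem.

\begin{thm}\label{TApp}
In either case, let $(t_N,m_N)\to(t,m)$ and $\PP\in\cP(t,m)$. There are $N$-player systems from $(t_N,m_N)$ with $\E\,\cW_2^2(\mu^N,\PP)\to0$. In the general case they can be chosen open loop.
\end{thm}

\begin{rem}
In the conditional case, the players cannot simply copy the mean field rule. Take $d=1$, $\sigma=1$, $\dd(m)=1\wedge|\int x\,d\hat m|$, $b=\sqrt\dd$, $f=1-p\,\dd$ and $g=0$. From $\delta_{(0,1)}$, the only optimizer is unstopped Brownian motion, with value $T$. If the players start at $N^{-1/4}$ and are not stopped, their mean solves $dz=\sqrt{1\wedge|z|}\,ds+N^{-1/2}dB$. With probability tending to one it stays above $1\wedge(s^2/4)$, so the loss does not vanish. Nevertheless $V^N\to T$ by Theorem \ref{TC}.
\end{rem}

\section{Convergence of the value functions}\label{sVal}

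\begin{proof}[Proof of sufficiency in Theorems \ref{TC} and \ref{TG}, and of Theorem \ref{TOpt}, given Theorem \ref{TApp}]
If $\mu^n\to\mu$ in $\cP_2(\Omega)$, then $\mu^n_s\to\mu_s$ in $\cP_2(\bS)$ whenever $\mu(\tau=s)=0$. By dominated convergence, $J$ is continuous on $[0,T]\times\cP_2(\Omega)$. By Lemma \ref{compact}(i), the variables $J(t_N,\mu^N)$ are uniformly integrable.

Theorem \ref{TApp} therefore gives $\liminf V^N(t_N,m_N)\ge J(t,\PP)$ for every $\PP\in\cP(t,m)$. In the general case it gives the same bound for $V^N_\circ$. Conversely, take $o(1)$-optimal systems. By Lemma \ref{compact}(ii), every subsequence has a further subsequence along which $\mu^N$ converges in law to a random $\mu\in\cP(t,m)$. Along it,
\[
V^N(t_N,m_N)\to\E J(t,\mu)\le V(t,m).
\]
This proves \eqref{conv}. It also forces $J(t,\mu)=V(t,m)$ a.s., which is Theorem \ref{TOpt}(i). Part (ii) follows from Theorem \ref{TApp} and \eqref{conv}, and part (iii) from (i) and Lemma \ref{compact}(i).
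\end{proof}

\section{Propagation of chaos for stopped diffusions}\label{sApp}

This section proves Theorem \ref{TApp}. By Lemma \ref{compact}, it is enough to find systems such that $\mu^N\to\PP$ weakly, in probability.

\subsection{Shadow particles}

The function $\varpi$ is nondecreasing and $\varpi(r)/r^2$ is nonincreasing. Hence $\varpi(r)\le\varpi(a)(1+r^2/a^2)$ for all $a>0$, and
\begin{equation}\label{jensen}
\E\varpi(\xi)\le2\varpi\big((\E\xi^2)^{1/2}\big)\qquad\text{for random variables }\xi\ge0.
\end{equation}
Under \eqref{O}, Osgood's lemma says that for bounded measurable $u\ge0$,
\begin{equation}\label{osgood}
u(s)\le C\int_t^s\varpi\big(\sqrt{u(v)}\big)dv\ \text{ for all }s\quad\Longrightarrow\quad u=0.
\end{equation}
Consequently, under \eqref{O}, an SDE with random coefficients of linear growth and moduli $C\omega_b,C\omega_\sigma$ has a unique strong solution. Indeed, It\^o's formula, \eqref{jensen} and \eqref{osgood} show that two solutions agree, and that the solutions of the mollified equations form a Cauchy sequence.

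Put $(\bar b,\bar\sigma)(s,x):=(b,\sigma)(s,x,\PP_s)$ if $p(\PP_s)>0$, and $(\bar b,\bar\sigma):=(0,\Id)$ otherwise. Consider the unstopped equation
\begin{equation}\label{frozen}
d\bar X_s=\bar b(s,\bar X_s)\,ds+\bar\sigma(s,\bar X_s)\,d\bar W_s,\qquad s\ge t,\qquad \bar W_t=0,
\end{equation}
with $\bar X$ constant on $[0,t]$. From any initial condition it has a weak solution, and the law of $(\bar X,\bar W)$ is unique. The same holds for two copies driven by a $2d$-dimensional Brownian motion. In the general case this was just shown. In the conditional case, $\bar W$ is determined by $\bar X$, and we use the theorem of Stroock \& Varadhan \cite[Chapters 7 and 10]{SV}: the martingale problem is well posed for Borel coefficients of linear growth, when the diffusion matrix is uniformly positive and is continuous in $x$ uniformly in time.

Let $(\bar X_t,\bar i)\sim m$, and let $U$ be an independent uniform variable, all known at time $t$. We write $\bar\E$ for expectation under the resulting law of $(U,\bar i,\bar X,\bar W)$. The next lemma is the usual representation of a randomized stopping time, see Baxter \& Chacon \cite{BC}. It is proved in the Appendix.

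\begin{lem}\label{rule}
There is a stopping time $\bar\tau=\vartheta(U,\bar i,\bar X,\bar W)$ of the uncompleted canonical filtration such that $\bar Y:=(\bar X_{\cdot\wedge\bar\tau},\bar i,\bar\tau)$ has law $\PP$.
\end{lem}

Take i.i.d.\ triples $(\bar x_k,\bar i_k,U_k)$ distributed as $(\bar X_t,\bar i,U)$, known from the start. Label the atoms $(x_k,i_k)$ of $m_N$ according to a $\cW_2$-optimal matching with the points $(\bar x_k,\bar i_k)$. Player $k$ starts from $(x_k,i_k)$ at time $t_N$. Its \emph{shadow} $\bar X^k$ solves \eqref{frozen} from $\bar x_k$, driven by a process $\bar W^k$ specified below. Put $\bar\tau_k:=\vartheta(U_k,\bar i_k,\bar X^k,\bar W^k)$, and define $\bar Y^k,\bar I^k$ accordingly.

No player with $i_k=1$ will be stopped before $t_N':=t\vee t_N$, and $\bar W^k$ will be Brownian up to that time. The law of large numbers and Lemma \ref{compact}(i) then give
\begin{equation}\label{init}
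\av\E\Big[|i_k-\bar i_k|+\sup_{s,v\le t_N'}|X^k_s-\bar X^k_v|^2\Big]\longrightarrow0.
\end{equation}

\subsection{The general case}

Take independent Brownian motions $W^k$, and set $\bar W^k:=W^k-W^k_t$. When $i_k=1$, let $\tau_k:=\bar\tau_k\vee t_N$. Let $(X^k)$ be the strong solution of the $N$-player equations with these stopping times. The $\bar Y^k$ are i.i.d.\ with law $\PP$, and $I^k=i_k\bar I^k$ on $[t_N',T]$. Put
\[
\Delta^k:=X^k-\bar X^k_{\cdot\wedge\bar\tau_k},\qquad u_N(s):=\av\E|\Delta^k_s|^2,\qquad \xi^k_s:=|\Delta^k_s|+\cW_2(\mu^N_s,\PP_s).
\]
Comparing $\mu^N_s$ with the empirical measure of the stopped shadows, we get $\av\E|\xi^k_s|^2\le C(u_N(s)+\e_N(s))$, where $\e_N\to0$ pointwise and boundedly.

The indices with $i_k\ne\bar i_k$ contribute $o(1)$ to $\av\E|\Delta^k|_*^2$, by \eqref{init} and Lemma \ref{compact}(i). For the other indices, the drift of $|\Delta^k|^2$ after $t_N'$ is at most $2\varpi(\xi^k)$. By \eqref{jensen},
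\[
u_N(s)\le o(1)+C\int_t^s\varpi\big(\sqrt{u_N(v)+\e_N(v)}\big)dv.
\]
Fatou's lemma and \eqref{osgood} yield $\limsup_Nu_N=0$. The Burkholder--Davis--Gundy inequality then gives $\av\E|\Delta^k|_*^2\to0$, and so $\E\,\cW_2^2(\mu^N,\PP)\to0$.

Conditionally on $(\bar x_k,\bar i_k,U_k)_{k\le N}$, the system is open loop. It remains to fix a value of these variables for which the conditional mean of $\cW_2^2(\mu^N,\PP)$ does not exceed its mean. \qed

\subsection{A rejection clock}

Let $A$ be a deterministic c\`adl\`ag function on $[t,T]$, with $A_t=0$ and $A_s-s$ nondecreasing. Let $0<\eta\le\kappa\le1$ and $h:=\eta^2/\kappa^2$. Take a real Brownian motion $B$ with $B_t=0$ and an independent standard exponential variable $\mathcal E$. Define
\[
Z_s:=e^{-\eta B_s-\eta^2(s-t)/2},\qquad \xi_s:=\kappa A_s-\log Z_s,\qquad \xi^*_s:=\sup_{t\le v\le s}\xi_v,
\]
\[
S_s:=\1_{\xi^*_s<\mathcal E},\qquad \lambda_s:=\E S_s,\qquad \tilde Z_s:=Z_sS_se^{\xi^*_s}.
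\]
A player will be rejected when $S$ jumps to $0$. Let $(\mathcal G_s)$ be the augmented filtration of $(B,S)$. It does not reveal $\mathcal E$ in advance, and $B$ is a Brownian motion in it.

\begin{lem}\label{clock}
The following hold, with constants depending only on $T$, $A_T$ and the order of the moment.

\noindent{\rm(i)} All moments of $Z_s,Z_s^{-1},\tilde Z_s$ are bounded, $1-\lambda_T\le C\kappa$, and $\E|Z_T-1|\le C\kappa$.

\noindent{\rm(ii)} Both $\mathcal Z=Z$ and $\mathcal Z=\tilde Z$ are martingales of mean one, with $d[\mathcal Z,B]_s=-\eta\mathcal Z_{s-}ds$.

\noindent{\rm(iii)} Fix $s$, and put $H_v:=\E[S_s-\lambda_s\tilde Z_s\,|\,\mathcal G_v]$. Then $H_t=0$, and for $t<v\le s$,
\[
\E[H_v^2/Z_T]^{1/2}\le C\kappa h\exp\Big(-\frac{A_s-A_{v-}}{32h}\Big).
\]
\end{lem}

\begin{proof}
Part (i) follows from $0\le\xi^*_T\le\kappa(A_T+T+|B|_*)$ and $\lambda_T=\E e^{-\xi^*_T}$. Given $\mathcal G_v$ and the whole path of $B$, the mean of $S_s$ is $S_ve^{\xi^*_v-\xi^*_s}$. Thus $Se^{\xi^*}$ is a finite variation martingale, even conditionally on $B$. This gives (ii).

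For (iii), let $Q$ be the measure with density $Z_T$, and let $D:=\xi^*_s-\xi_s$. Since $e^{-\xi^*_s}=Z_se^{-\kappa A_s-D}$, the same conditional mean gives $\lambda_s=e^{-\kappa A_s}\E^Qe^{-D}$ and
\begin{equation}\label{Hv}
H_v=e^{-\kappa A_s}\tilde Z_v\big(\E^Q[e^{-D}\,|\,\cF^B_v]-\E^Q[e^{-D}]\big).
\end{equation}
In particular $H_t=0$. For $v>t$, write $D=D'\vee D''$, with
\[
D':=\sup_{v\le u\le s}(\xi_u-\xi_s),\qquad D'':=\sup_{t\le u<v}(\xi_u-\xi_s)^+.
\]
Under $Q$, the process $\bar B_u:=B_u+\eta(u-t)$ is Brownian, so $D'$ is independent of $\cF^B_v$. Also $|e^{-D}-e^{-D'}|\le D''$. The last factor of \eqref{Hv} therefore has $L^4(Q)$ norm at most $2\|D''\|_{L^4(Q)}$.

Since $\eta^2\le\kappa$, we have for $u<v$
\[
\xi_u-\xi_s\le\eta(\bar B_u-\bar B_s)-\tfrac\kappa4(s-u)-\tfrac\kappa4(A_s-A_{v-}).
\]
The supremum of a Brownian motion with variance rate $\eta^2$ and drift $-\kappa/4$ is exponential with mean $2\kappa h$. Reversing time at $s$, we obtain
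\[
Q(D''>x)\le\exp\Big(-\frac x{2\kappa h}-\frac{A_s-A_{v-}}{8h}\Big),\qquad x\ge0.
\]
Hence $\|D''\|_{L^4(Q)}\le C\kappa h\,e^{-(A_s-A_{v-})/(32h)}$. We conclude by applying the Cauchy--Schwarz inequality and (i) to $\E[H_v^2/Z_T]=\E^Q[H_v^2/Z_T^2]$.
\end{proof}

\subsection{The conditional case}

\noindent{\bf Step 1: parameters.} For $\e>0$, let $T_0:=\inf\{s\ge t:p(\PP_s)\le\e\}$. Stopping all remaining particles at $T_0$ gives an element of $\cP(t,m)$ within total variation $\e$ of $\PP$. By a diagonal argument, we may thus assume that $\tau\le T_0$, $\PP$-a.s., and that $p(\PP_s)>\e$ on $[t,T_0)$. If $T_0=t$, we stop every player at once. So let $T_0>t$, and take $N$ large enough that $t'_N<T_0$.

Let $\mathcal D$ be the set of $1$-Lipschitz functions $\phi$ on $\R^d$ with $|\phi(0)|\le1$. For a signed measure $\pi$, put $\|\pi\|:=\sup_{\phi\in\mathcal D}\la\pi,\phi\ra$. Set $\nu_s:=\PP_s(\cdot,1)$ and
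\[
A_s:=s-t+\bar\E\big[(1+|\bar X|_*)^2\1_{t<\bar\tau\le s}\big].
\]
This clock takes care of any atoms or singular part in the law of $\bar\tau$. Indeed, for $\phi\in\mathcal D$ and $G_s:=\phi(\bar X_s)\bar I_s$,
\begin{equation}\label{G}
\bar\E|G_s-G_v|^2\le C(A_s-A_v),\qquad t\le v\le s.
\end{equation}

Fix $a\in(1/(3\alpha),1)$ and a small $\kappa>0$. For $r\in(0,1)$, set
\[
\eta:=\kappa r^{1/3},\qquad h:=\eta^2/\kappa^2=r^{2/3},\qquad \ell:=\eta h=\kappa r,\qquad R_0:=r^a.
\]
By \eqref{H}, we can fix $r$ such that $\ell<R_0\le\kappa$ and
\begin{equation}\label{par}
LR_0^\alpha+\omega_b(r)+\frac{(LR_0^{2\alpha}+\omega_\sigma(r))^2}{\ell}\le\frac\eta{4L},\qquad h^{-1}e^{-R_0/\ell}\le\kappa^2\ell^2.
\end{equation}
Below, $C$ does not depend on $\kappa,r,N$.

\medskip
\noindent{\bf Step 2: the strategy.} Take independent copies $(B^k,S^k)$ of the rejection clock, and independent $d$-dimensional Brownian motions $\tilde W^k$. We start from the filtration generated by these processes and the initial variables. Put $R^k:=X^k-\bar X^k$, $\mathbf n(x):=x/\sqrt{\ell^2+|x|^2}$, and
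\begin{gather*}
\theta^k_s:=L^{-1}\bar\sigma(s,\bar X^k_s)^{-1}\mathbf n(R^k_s)\,I^k_s\1_{s\ge t_N'},\\
dW^k:=\theta^kdB^k+\big(\Id-\theta^k(\theta^k)^\top\big)^{1/2}d\tilde W^k,\qquad d\bar W^k:=dW^k+\eta\,\theta^kds.
\end{gather*}
We have $|\theta^k|\le1$, and $(W^k)_k$ is an $Nd$-dimensional Brownian motion by L\'evy's theorem. Player $k$ is driven by $W^k$ and its shadow by $\bar W^k$. For $s\ge t_N'$, define
\begin{gather*}
\tilde I^k_s:=i_k\,\bar I^k_s\,S^k_s\,\1\Big\{|R^k_{t_N'}|\le\ell,\ \max_{[t_N',s]}|R^k|<R_0\Big\},\qquad
\tilde\pi_s:=\av\tilde I^k_s\delta_{X^k_s},\\
\rho:=\inf\big\{s\ge t'_N:\|\tilde\pi_s-\lambda_s\nu_s\|\ge\sqrt\kappa\,r\big\}\wedge T_0,\qquad I^k_s:=\tilde I^k_s\1_{s<\rho}.
\end{gather*}
Thus a player stops when its shadow stops, when it is rejected, when it is too far from its shadow, or at the common time $\rho$.

To construct this system we use the existence theorem of Jacod \& M\'emin \cite{JM}. It states that an SDE driven by a Brownian motion, whose predictable random coefficients are continuous in the state and of linear growth, has a solution on an extension of the filtered space on which all original martingales remain martingales. For a fixed set of survivors, the equations for $(X^k,\bar X^k)_k$ are of this type. We solve them until that set changes, and then restart. There are at most $N$ changes. The estimates below hold for every solution obtained in this way.

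The drift added to each shadow is bounded by $1$. Hence $\E[|\bar X^k|_*^4\,|\,\cF_t]\le C(1+|\bar x_k|^4)$, and the usual increment bounds hold uniformly in $k,N$.

\medskip
\noindent{\bf Step 3: a weighted law of large numbers.} Let $\mathcal Z$ be $Z$ or $\tilde Z$. Let $\Phi^k:=\Phi(U_k,\bar i_k,\bar X^k,\bar W^k)$ be $\cF_s$-measurable, with $\bar\E|\Phi|<\infty$. We claim that
\begin{equation}\label{LLN}
\av\mathcal Z^k_s\Phi^k\longrightarrow\bar\E\Phi\qquad\text{in }L^1.
\end{equation}
For $k\ne l$, the product $\mathcal Z^k\mathcal Z^l$ is a martingale. By Lemma \ref{clock}(ii) and Girsanov's theorem for absolutely continuous measures, $(\bar W^k,\bar W^l)$ is Brownian under the density $\mathcal Z^k_T\mathcal Z^l_T$. The law of the initial variables is unchanged. Uniqueness for two copies of \eqref{frozen} gives $\E[\mathcal Z^k_s\Phi^k\mathcal Z^l_s\Phi^l]=(\bar\E\Phi)^2$. In the same way, $\E[\mathcal Z^k_s\Phi^k]=\bar\E\Phi$. For bounded $\Phi$, the average in \eqref{LLN} thus has the right mean and variance $O(1/N)$. The general case follows by truncation.

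\medskip
\noindent{\bf Step 4: the surviving shadows.} Let $\pi_s:=\av\bar I^k_sS^k_s\delta_{\bar X^k_s}$. We prove that
\begin{equation}\label{key}
\sup_{t\le s\le T}\|\pi_s-\lambda_s\nu_s\|\le C\ell+o_P(1).
\end{equation}
First fix $s$ and $\phi\in\mathcal D$. Let $G^k_v:=\phi(\bar X^k_v)\bar I^k_v$, and let $H^k$ be the martingales of Lemma \ref{clock}(iii). By \eqref{LLN} with $\tilde Z$,
\[
\la\pi_s-\lambda_s\nu_s,\phi\ra=\av G^k_sH^k_s+o_P(1).
\]
Set $s_j:=\inf\{v\ge t:A_s-A_v\le jh\}$. Then $s_0=s$, and $s_j=t$ for all large $j$. Moreover $A_s-A_{s_j}\le jh$, while $A_s-A_{s_j-}\ge jh$ if $s_j>t$. Hence $H^k_s$ is the finite sum of the increments $\Delta^k_j:=H^k_{s_{j-1}}-H^k_{s_j}$, $j\ge1$, and
\[
\E\big[|\Delta^k_j|^2/Z^k_T\big]^{1/2}\le C\kappa h\,e^{-j/32}.
\]
Given $\cF_{s_j}$, the variables $(\Delta^k_j)_k$ are centred and pairwise orthogonal, because $H^k$ and $H^kH^l$, $k\neq l$, are martingales. The products $G^k_{s_j}\Delta^k_j$ are bounded in $L^2$, by the conditional fourth moment bound. Therefore $\av G^k_{s_j}\Delta^k_j\to0$ in $L^2$. For the remaining part,
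\begin{align*}
\Big|\av(G^k_s-G^k_{s_j})\Delta^k_j\Big|
&\le\Big(\av Z^k_T|G^k_s-G^k_{s_j}|^2\Big)^{1/2}\Big(\av\frac{|\Delta^k_j|^2}{Z^k_T}\Big)^{1/2}\\
&\le C\sqrt{jh}\;\kappa h\,e^{-j/32}+o_P(1).
\end{align*}
Here we used \eqref{LLN} and \eqref{G} for the first average; the second is an average of i.i.d.\ variables. Since $\kappa h^{3/2}=\ell$, summing over $j$ gives
$|\la\pi_s-\lambda_s\nu_s,\phi\ra|\le C\ell+o_P(1)$, with $C$ independent of $(s,\phi)$.

The set $\mathcal D$ is totally bounded for the norm $\sup_x|\phi(x)|/(1+|x|^2)$, and $\av|\bar X^k|_*^2$ is bounded in $L^1$. Using finite nets, we obtain $\|\pi_s-\lambda_s\nu_s\|\le C\ell+o_P(1)$ for each $s$.

To make this uniform in time, let $\e'\in(0,1)$. Choose a finite partition of $[t,T]$, of mesh at most $\e'$, whose open cells have mass at most $\e'$ both for $\PP\circ\tau^{-1}$ and for the law of the jump time of $S$. For a cell $(v,v')$, \eqref{LLN} gives
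\[
\av\1_{v<\bar\tau_k<v'}\le\Big(\av Z^k_T\1_{v<\bar\tau_k<v'}\Big)^{1/2}\Big(\av\frac1{Z^k_T}\Big)^{1/2}\le C\sqrt{\e'}+o_P(1).
\]
The proportion of the $S^k$ that jump in the cell is at most $\e'+o_P(1)$. So, for $s\in[v,v')$,
\[
\|\pi_s-\pi_v\|\le\av\sup_{|u-u'|\le\e'}|\bar X^k_u-\bar X^k_{u'}|+\Big(\av(1+|\bar X^k|_*)^2\Big)^{1/2}\big(C\sqrt{\e'}+o_P(1)\big)^{1/2}.
\]
This bound is uniform over the cells, and tends to $0$ in probability as $N\to\infty$ and then $\e'\to0$. The deterministic flow $\lambda_s\nu_s$ satisfies the analogous bound. This proves \eqref{key}.

\medskip
\noindent{\bf Step 5: the players stay near their shadows.} Let $t'_N\le s<\rho$. For small $\kappa$, the mass of $\tilde\pi_s$ is at least $\lambda_T\e-\sqrt\kappa r\ge\e/2$. For any Lipschitz $\phi$,
\[
\la\hat\mu^N_s-\hat\PP_s,\phi\ra=\frac{\la\tilde\pi_s-\lambda_s\nu_s,\ \phi-\la\hat\PP_s,\phi\ra\ra}{\tilde\pi_s(\R^d)}.
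\]
The first moment of $\hat\PP_s$ is bounded on $[t,T_0)$. Hence $\cW_1(\hat\mu^N_s,\hat\PP_s)\le C\sqrt\kappa\,r\le r$ for small $\kappa$.

On $[t'_N,\tau_k)$ we therefore have
\[
dR^k=\big(\delta b^k-\eta L^{-1}\mathbf n(R^k)\big)ds+\delta\sigma^kdW^k,
\]
where $|\delta b^k|\le LR_0^\alpha+\omega_b(r)$ and $|\delta\sigma^k|\le LR_0^{2\alpha}+\omega_\sigma(r)$. Let $\psi(x):=\exp\sqrt{1+|x|^2/\ell^2}$. Then $\nabla\psi=\psi\mathbf n/\ell$ and $\nabla^2\psi\le2\ell^{-2}\psi\,\Id$. By \eqref{par}, the drift of $\psi(R^k)$ is at most
\begin{equation}\label{lyap}
\frac{\psi}{4Lh}\big(1-4|\mathbf n|^2\big)\le\frac{10-\psi}{4Lh}.
\end{equation}
The last inequality holds because $|\mathbf n|^2\ge1/2$ for $|x|\ge\ell$, and $\psi\le5$ for $|x|\le\ell$.

Consider $\Psi_s:=\av\tilde I^k_s\psi(R^k_s)$ on $[t_N',\rho]$. It starts below $5$ and has no upward jumps. By \eqref{lyap}, its drift is negative when $\Psi>10$. Its martingale part $M$ has quadratic variation $O(1/N)$ for fixed $\kappa,r$. Hence $\sup\Psi\le10+2\sup|M|$. Since $|x|\le\ell\psi(x)$,
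\begin{equation}\label{near}
\sup_{t'_N\le s\le\rho}\av\tilde I^k_s|R^k_s|\le10\,\ell+o_P(1).
\end{equation}

Next, let
\[
\Gamma_k:=\{i_k\ne\bar i_k\}\cup\{|R^k_{t_N'}|>\ell\}\cup\{i_k=1,\ |R^k_{\tau_k}|\ge R_0\}.
\]
Outside $\Gamma_k$, we have $\tilde I^k=\bar I^kS^k$ on $[t'_N,\rho]$. By \eqref{lyap},
$\E[\psi(R^k_{\tau_k});\,i_k=1,|R^k_{t_N'}|\le\ell]\le C/h$. With \eqref{init}, Markov's inequality and \eqref{par}, this yields
\begin{equation}\label{bad}
\limsup_N\av P(\Gamma_k)\le Ch^{-1}e^{-R_0/\ell}\le C\kappa^2\ell^2.
\end{equation}

\medskip
\noindent{\bf Step 6: conclusion.} Let $\Xi:=\av\1_{\Gamma_k}(1+|\bar X^k|_*)$. By \eqref{bad} and the Cauchy--Schwarz inequality, $\limsup_N\E\Xi\le C\kappa\ell$, and so $\limsup_NP(\Xi>\ell)\le C\kappa$. By \eqref{key} and \eqref{near},
\[
\sup_{t_N'\le s\le\rho}\|\tilde\pi_s-\lambda_s\nu_s\|\le C\kappa r+\Xi+o_P(1).
\]
On $\{\rho<T_0\}$, the left side is at least $\sqrt\kappa\,r$ by right continuity. For small $\kappa$, it follows that $\limsup_NP(\rho<T_0)\le C\kappa$.

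Suppose that $\rho=T_0$, that $S^k_T=1$, and that $\Gamma_k$ does not occur. Then $|\tau_k-\bar\tau_k|\le|t_N-t|$, and the paths of $Y^k$ and $\bar Y^k$ differ by at most $R_0+\sup_{s,v\le t_N'}|X^k_s-\bar X^k_v|$. Let $\Phi$ be $1$-Lipschitz on $\Omega$ and bounded by $1$. By \eqref{init}, \eqref{bad} and Lemma \ref{clock}(i),
\[
\limsup_N\E\Big|\la\mu^N,\Phi\ra-\av Z^k_T\Phi(\bar Y^k)\Big|\le C\kappa.
\]
By \eqref{LLN}, we get $\limsup_N\E|\la\mu^N-\PP,\Phi\ra|\le C\kappa$. Countably many such $\Phi$ determine weak convergence. Letting $\kappa=\kappa_N$ tend to $0$ slowly enough completes the proof of Theorem \ref{TApp}. \qed

\section{Further study: sharpness of the thresholds}\label{sSharp}

Each example is built from a function $\dd(s,m)\ge0$ which vanishes along an unstopped solution starting at time $0$. When $\dd$ is defined through $\hat m$, we set $\dd=0$ on $\{p(m)=0\}$. The rewards are $f:=1-p(m)(\dd\wedge1)$ and $g:=0$, so the value at the initial law of that solution is $T$.

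For a flow $(\mu_s)$, write $K_s:=1-p(\mu_s)$ and $\dd_s:=\dd(s,\mu_s)$. Then
\begin{equation}\label{loss}
T-J(0,\mu)=\int_0^T\big[K_s+(1-K_s)^2(\dd_s\wedge1)\big]ds.
\end{equation}
As $K$ is nondecreasing, a positive lower bound on either $K_{3T/4}$ or $\int_0^{3T/4}(\dd_s\wedge1)ds$ gives a positive lower bound on this loss. Note also that \eqref{conv} implies the continuity of $V$, by a diagonal argument. We denote by $x_1$ the first coordinate and by $\mathbf e_1$ the first basis vector.

\subsection{Necessity in Theorem \ref{TG}}

Suppose that \eqref{O} fails. Take
\[
\dd(m):=1\wedge\int|x_1|\,dm,\qquad b:=\omega_b(\dd)\,\mathbf e_1,\qquad\sigma:=\omega_\sigma(\dd)\,\mathbf e_1\mathbf e_1^\top.
\]
Assumption \ref{AG} holds, even under $\cW_1$, and $V(0,\delta_{(0,1)})=T$.

Let $\e>0$, and consider $\PP\in\cP(0,\delta_{(\e\mathbf e_1,1)})$ with $K_{3T/4}\le1/20$. Until $\tau$, the first coordinate equals the Gaussian process
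$G_s:=\e+\int_0^s\omega_b(\dd_u)du+\int_0^s\omega_\sigma(\dd_u)dW^1_u$.
Let $z_s$ be its mean plus its standard deviation. Since $P(G_s\ge z_s)\ge0.15$, we have $\dd_s\ge1\wedge(z_s/10)$ on $[0,3T/4]$. Hence, as long as $z\le1$,
\[
z'\ge\omega_b(z/10)+\frac{\omega_\sigma(z/10)^2}{2z}\ge\frac{\varpi(z)}{200\,z}\qquad\text{a.e.}
\]
The integral in \eqref{O} is finite, so $z\ge c>0$ on $[T/4,3T/4]$, with $c$ independent of $\e$. By \eqref{loss}, $V(0,\delta_{(\e\mathbf e_1,1)})\le T-c'$ for all $\e>0$. Thus $V$ is discontinuous, and \eqref{conv} fails.

If $\int_0^1dr/\omega_b<\infty$, take instead $\sigma:=\Id$ and $\dd(m):=1\wedge|\int x_1dm|$. The mean $z$ of the first coordinate solves $z'=(1-K)\omega_b(z\wedge1)$, and we conclude in the same way. \qed

\begin{rem}
The first example also works with $\omega_\sigma=0$ and with $\hat m$ in place of $m$ in the definition of $\dd$, since all survivors are then located at $z_s\mathbf e_1$. So ellipticity cannot be dropped from Theorem \ref{TC}.
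\end{rem}

\subsection{An instability at every scale}

The two remaining examples share a construction. Let $\gamma\in(0,1]$ and $q\ge0$. Let $j_0$ be a large integer with $4^{-j_0}\le T/4$, and let $\cJ$ be a set of integers. All indices below are at least $j_0$. Put
\[
\delta:=10^{-4},\qquad k_j:=2^j,\qquad h_j:=k_j^{-2},\qquad\gamma_j:=\gamma k_j^{-q},\qquad r_j:=\delta\gamma_{j+1}k_{j+1}^{-3}.
\]
The function $\dd$ will satisfy
\begin{equation}\label{dF}
|\la\hat m,\cos(nx_1)\ra|\le n\,\dd(s,m),\qquad n\ge1.
\end{equation}
With $\chi_j:=1\wedge(\dd/r_j)$, define
\begin{equation}\label{coef}
b:=-\sum_{j\in\cJ}\frac{\gamma_j\chi_j}{k_j}\sin(k_jx_1)\,\mathbf e_1,\qquad
\sigma_{11}^2:=1-2\sum_{j\notin\cJ}\frac{\gamma_j\chi_j}{k_j^2}\cos(k_jx_1).
\end{equation}
The other entries of $\sigma$ are those of $\Id$. For large $j_0$ we have $|\sigma_{11}^2-1|\le1/2$.

For an $N$-player system or a mean field solution, let $a_n(s):=\la\mu_s(\cdot,1),\cos(nx_1)\ra$. Then $a_{-n}=a_n$ and $a_0=1-K$. For $n\ge1$, It\^o's formula and the product formulas for sines and cosines give
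\begin{equation}\label{an}
da_n=\Big[-\frac{n^2}2a_n+\frac{a_0}2\sum_j\gamma_j\chi_j\1_{n=k_j}+Q_n\Big]ds+dM^n+dK^n.
\end{equation}
Here $|dK^n|\le dK$ accounts for stopping. The continuous martingale $M^n$ satisfies $d\la M^n\ra\le2n^2N^{-1}ds$, and is absent for a mean field solution. Finally,
\begin{equation}\label{Qn}
|Q_n|\le\sum_l\gamma_l\Big(\frac n{k_l}\1_{l\in\cJ}+\frac{n^2}{k_l^2}\1_{l\notin\cJ}\Big)\max\big(|a_{n+k_l}|,\ |a_{n-k_l}|\1_{n\ne k_l}\big).
\end{equation}

In view of \eqref{loss}, we only need to consider flows such that
\begin{equation}\label{small}
K_{3T/4}\le\frac12,\qquad\int_0^{3T/4}(\dd_s\wedge1)\,ds<\frac{r_{j_0}h_{j_0}}2.
\end{equation}
For $j>j_0$, call $(s',s'')\subset[0,3T/4]$ a \emph{$j$-interval} if
\[
s''-s'\le8h_j,\qquad\dd_{s'}\vee\dd_{s''}<r_{j-1},\qquad{\rm Leb}\{u\in(s',s''):\dd_u\ge r_j\}\ge h_j/2.
\]

\begin{lem}\label{cover}
Assume \eqref{small} and $\inf_{[0,3T/4]}\dd_s>0$. Then there are finitely many disjoint intervals, each a $j$-interval for some $j$, with total length at least $T/12$. On every $j$-interval,
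\begin{equation}\label{force}
K_{s''}-K_{s'}+\Big|\int_{s'}^{s''}e^{-k_j^2(s''-u)/2}dM^{k_j}_u\Big|+2h_j\sup_{[s',s'']}|Q_{k_j}|\ \ge\ 3\delta\gamma_jh_j.
\end{equation}
\end{lem}

\begin{proof}
For $s\in[T/4,T/2]$, take the least $j\ge j_0$ such that $\{\dd\ge r_j\}$ has measure at least $h_j/2$ in $[s-h_j,s+h_j]$. It exists because $\inf\dd>0$, and $j>j_0$ by \eqref{small}. By minimality, $\{\dd\ge r_{j-1}\}$ has measure less than $2h_j$ in $[s-4h_j,s+4h_j]$. So there are $s'\in(s-4h_j,s-h_j)$ and $s''\in(s+h_j,s+4h_j)$ at which $\dd<r_{j-1}$. Thus $s$ lies in a $j$-interval, and the Vitali covering lemma gives the first claim.

Now apply Duhamel's formula to \eqref{an} on a $j$-interval, with $n=k_j$. By \eqref{dF}, $|a_n|\le\delta\gamma_jh_j$ at both endpoints. The term containing $a_0$ is nonnegative and contributes at least $e^{-4}\gamma_jh_j/8$. Since $e^{-4}/8>5\delta$, we obtain \eqref{force}.
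\end{proof}

Let $\nu_0$ be the law of $2\pi(G+U)\mathbf e_1$, where $U$ is uniform on $[0,1]$ and $G$ is an independent integer with $P(G\ge n)=n^{-3}$ for $n\ge1$. Let $\nu_s$ be the law at time $s$ of Brownian motion started from $\nu_0$. Then $\nu_0\in\cP_2(\R^d)$ and, uniformly in $s\le T$,
\begin{equation}\label{nu}
\la\nu_s,\cos(nx_1)\ra=0\quad(n\ge1),\qquad cy^{-3}\le\nu_s(x_1>y)\le Cy^{-3}\quad(y\ge1).
\end{equation}

\subsection{Necessity in Theorem \ref{TC}}

Suppose that \eqref{H} fails. Then there is $c_*>0$ such that each $r\le1$ satisfies $\omega_b(r)\ge c_*r^{1/3}$ or $\omega_\sigma(r)\ge c_*r^{2/3}$. In \eqref{coef}, take
\[
q:=0,\qquad\cJ:=\{j:\omega_b(r_j)\ge c_*r_j^{1/3}\},\qquad\dd(s,m):=1\wedge\cW_1(\hat m,\nu_s).
\]
Condition \eqref{dF} follows from \eqref{nu}. Unstopped Brownian motion from $m:=\nu_0\otimes\delta_1$ is a mean field solution, so $V(0,m)=T$.

\medskip
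\noindent{\bf Step 1: regularity.} Summing the dyadic series shows that $b$ is $1/2$-H\"older and $\sigma$ is Lipschitz in $x$. If $\dd$ changes by $\Delta$, then $b$ changes by at most
\[
C\gamma^{2/3}\sum_{j\in\cJ}\big(1\wedge(\Delta/r_j)\big)r_j^{1/3}.
\]
The terms belong to two geometric sequences, so the sum is at most a constant times its largest term. For $j\in\cJ$, concavity gives $(1\wedge(\Delta/r_j))r_j^{1/3}\le\omega_b(\Delta)/c_*$. In the same way, $\sigma$ changes by at most $C\gamma^{1/3}\omega_\sigma(\Delta)$. We fix $\gamma$ so small that Assumption \ref{AC} holds.

\medskip
\noindent{\bf Step 2: the noise is negligible.} Take any $N$-player system from time $0$. While there are survivors, $\hat\mu^N_s(x_1>y)$ is either $0$ or at least $1/N$. It therefore differs from $\nu_s(x_1>y)$ by at least $\nu_s(x_1>y)$ whenever the latter is below $1/(2N)$. Integrating in $y$ and using \eqref{nu}, we get $\dd_s\ge cN^{-2/3}$. Under \eqref{small}, Lemma \ref{cover} thus applies, and every $j$-interval has
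\begin{equation}\label{scales}
k_j\le CN^{2/9},\qquad h_j\ge cN^{-4/9}.
\end{equation}

For each $n\le N$, divide $[0,T]$ into intervals of length $n^{-2}$, the last possibly shorter. On each of them, $\la M^n\ra$ increases by at most $2/N$. By the exponential martingale inequality, outside an event of probability $CN^3\exp(-cN^{1/10})$, all the corresponding oscillations of the $M^n$ are at most $N^{-9/20}$. Integrating by parts on each interval and summing a geometric series gives
\[
\sup_{n\le N}\ \sup_{s'\le s}\Big|\int_{s'}^se^{-n^2(s-u)/2}dM^n_u\Big|\le CN^{-9/20}.
\]
We work outside that event, and assume \eqref{small}. Since $9/20>4/9$, for large $N$ the last bound is at most $\delta\gamma h_j$ on every $j$-interval.

\medskip
\noindent{\bf Step 3: each $j$-interval has $K_{s''}-K_{s'}\ge\delta\gamma h_j$.} Suppose not. Put
\[
w_n:=1+n/k_j,\qquad\cN:=\sup_{n\ge1}\ \sup_{[s',s'']}|a_n|/w_n\le1,\qquad\e_0:=6j_02^{-j_0}.
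\]
Splitting the sum in \eqref{Qn} at $l=4j$, we find on $[s',s'']$
\begin{align*}
|Q_n|&\le\gamma n^2\sum_lk_l^{-1}\min\{1,\ \cN(w_n+k_l/k_j)\}\\
&\le\gamma n^2\Big[\cN w_n\Big(\frac2{k_{j_0}}+\frac{4j}{k_j}\Big)+h_j^2\Big]\le\e_0n^2w_n(\cN+\gamma h_j).
\end{align*}
By \eqref{dF}, $|a_n(s')|\le\delta\gamma h_jw_n$. Duhamel's formula then gives, for $n\le N$,
\[
|a_n|/w_n\le(4+3\delta)\gamma h_j+2\e_0(\cN+\gamma h_j).
\]
For $n>N$, \eqref{scales} gives $|a_n|/w_n\le k_j/N\le\gamma h_j$ when $N$ is large. Choose $j_0$ with $24\e_0\le\delta$. Then $\cN\le5\gamma h_j$, and so $2h_j|Q_{k_j}|\le24\e_0\gamma h_j\le\delta\gamma h_j$. This contradicts \eqref{force}.

Summing over the intervals of Lemma \ref{cover} gives $K_{3T/4}\ge\delta\gamma T/96$. Hence, whether or not \eqref{small} holds, the loss \eqref{loss} exceeds a fixed $c>0$ with probability tending to one, uniformly over all systems. Thus $\limsup_NV^N(0,m_N)\le T-c$. \qed

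\subsection{Proof of Proposition \ref{mix}}

Define $q>0$ by $\beta=(1+q)/(3+q)$. In \eqref{coef}, let $\gamma=1$, let $\cJ$ contain all indices, and put
\[
\dd(m):=\sup_{n\ge1}n^{-1}|\la\hat m,\cos(nx_1)\ra|+(1-p(m))^{1/\beta}.
\]
Since $\gamma_j/k_j$ is a constant multiple of $r_j^\beta$, we have $|b|\le C\dd^\beta$ and $|\partial b/\partial\dd|\le C\dd^{\beta-1}$, with $C$ independent of $j_0$. So $b$ is a Lipschitz function of $\dd^\beta$, which is itself $\beta$-H\"older in $\hat m$ and Lipschitz in $p(m)$. Also, $b$ is Lipschitz in $x$ because $\sum_j\gamma_j<\infty$.

Let $m^\e:=\nu_0\otimes((1-\e)\delta_1+\e\delta_0)$. Then $V(0,m^0)=T$. Take $\e>0$ and $\PP\in\cP(0,m^\e)$ satisfying \eqref{small}. As $\dd_s\ge\e^{1/\beta}$ on $[0,3T/4]$, Lemma \ref{cover} applies.

Suppose that $K_{s''}-K_{s'}<\delta\gamma_jh_j$ on a $j$-interval, and let $\dd^*:=\sup_{[s',s'']}\dd_s$. The total contribution of $b$ to the drift of $a_n$ is at most $Cn(\dd^*)^\beta$. Moreover $a_0\ge1/2$ and $K_{s''}^{1/\beta}\le r_{j-1}$. Duhamel's formula therefore gives
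\[
\dd^*\le5\delta\gamma_jh_j+Ch_j(\dd^*)^\beta.
\]
Since $h_j^{1/(1-\beta)}=\gamma_jh_j/k_j$, this implies $\dd^*\le\gamma_jh_j$ for large $j_0$. By \eqref{Qn} and \eqref{dF}, again for large $j_0$,
\[
2h_j|Q_{k_j}|\le4\dd^*\sum_{l\ge j_0}\gamma_l\le\delta\gamma_jh_j,
\]
which contradicts \eqref{force}.

So $K_{s''}-K_{s'}\ge\delta\gamma_jh_j$ on every $j$-interval. Using $K_{s''}\le r_{j-1}^\beta\le k_j^{-1-q}$ and concavity, we get
\[
K_{s''}^{1/(1+q)}-K_{s'}^{1/(1+q)}\ge\frac{k_j^q}{1+q}\,\delta\gamma_jh_j\ge\frac{\delta\,(s''-s')}{8(1+q)}.
\]
Summing over the intervals of Lemma \ref{cover} bounds $K_{3T/4}$ from below, independently of $\e$. Hence $V(0,m^\e)\le T-c$ for all $\e>0$, and $V$ is discontinuous. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{compact}]
The drift and the diffusion matrix of $N^{-1/2}(X^1,\dots,X^N)$ have norms at most $C(1+\|\mu^N_s\|_2)$. The Burkholder--Davis--Gundy and Gronwall inequalities give $\E[\sup_s\|\mu^N_s\|_2^4\,|\,\cF_{t_N}]\le C$. Applied to each player, they then give
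\[
\E\Big[\sup_{v\in[s,s']}|X^k_v-X^k_s|^4\,\Big|\,\cF_{t_N}\Big]\le C\big(1+|X^k_{t_N}|^4\big)(s'-s)^2.
\]
This yields the second bound in (i), as well as
\[
\E\la\mu^N,|X|_*^2\1_{|X|_*>R}\ra\le C\int\min\{1+|x|^2,\ R^{-2}(1+|x|^4)\}\,dm_N.
\]
The right side tends to $0$ uniformly in $N$, because $m_N$ converges in $\cW_2$.

By Kolmogorov's criterion, the mean measures $\E\mu^N$ are tight. Together with (i), this provides a function $\Psi\ge0$ on $\Omega$ with compact sublevel sets, growing faster than $|X|_*^2$, such that $\sup_N\E\la\mu^N,\Psi\ra<\infty$. The sets $\{\mu:\la\mu,\Psi\ra\le R\}$ are compact in $\cP_2(\Omega)$, which proves tightness.

Let $t<s<s'$ and $\phi\in C_c^\infty(\R^d)$. Let $\Phi$ be a bounded continuous function of $(X_{\cdot\wedge s},i,\tau\wedge s)$. Put
\[
\Lambda(\mu):=\Big\la\mu,\ \Phi\Big(\phi(X_{s'})-\phi(X_s)-\int_s^{s'}I_v\big(b\cdot\nabla\phi+\tfrac12\sigma^2\!:\!\nabla^2\phi\big)(v,X_v,\mu_v)\,dv\Big)\Big\ra.
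\]
This map is continuous on $\cP_2(\Omega)$. Indeed, let $\mu^n\to\mu$ and $\mu(\tau=v)=0$. If $p(\mu_v)>0$, the coefficients at time $v$ converge uniformly on the support of $\phi$. If $p(\mu_v)=0$, the contribution of time $v$ is $O(p(\mu^n_v))$, which tends to $0$.

The Brownian motions $W^k$ are orthogonal, so $\E\Lambda(\mu^N)^2\le C/N$ for large $N$. Using a countable family of tests, we see that any limit in law $\mu$ a.s.\ solves the martingale problem associated with \eqref{dyn}. The filtration is the right continuous one generated by $(X_{\cdot\wedge s},i,\tau\wedge s)$, for which $\tau$ is a stopping time. The initial law and the conventions at the initial time pass to the limit. Hence $\mu\in\cP(t,m)$ a.s.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rule}]
Take a weak solution with law $\PP$, and continue it after $\tau$ as a solution of \eqref{frozen}. Write $\zeta:=(\bar i,\bar X,\bar W)$. By uniqueness in law, $\zeta$ is Markov in the underlying filtration. So, for rational $s\in(t,T)$, the conditional probability $P(\tau\le s\,|\,\zeta)$ has a version $c_s$ which is a Borel function of $\zeta_{\cdot\wedge s}$.

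For an independent uniform $U$, put
\[
\vartheta:=\inf\{s\in\mathbb Q\cap(t,T):c_s\ge U\}\wedge T.
\]
Then $P(\vartheta<s\,|\,\zeta)=\sup_{v<s}c_v=P(\tau<s\,|\,\zeta)$, so $(\zeta,\vartheta)$ and $(\zeta,\tau)$ have the same law. Moreover, $\vartheta$ is a stopping time of the usual augmentation of the filtration of $(U,\zeta)$.

Uniqueness in law implies that every martingale of this filtration is a stochastic integral of $\bar W$, up to a function of the initial variables \cite[Theorem III.4.29]{JS}. All its stopping times are thus predictable. A predictable time coincides a.s.\ with a stopping time of the uncompleted filtration \cite[Theorem IV.78]{DM}, and we take this version of $\vartheta$.
\end{proof}

\end{document}
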